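\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Total mean curvature of Lagrangian submanifolds]{The least total mean curvature\\ of a Lagrangian submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact immersed Lagrangian submanifold of $\C^n$ with vanishing Maslov class, for instance a simply connected one, and let $\omega_n$ be the volume of the unit $n$-sphere. We prove that
$$\int_M\|H\|^n\,dV\geq\Big(\frac n{n-1}\Big)^{n-1}\omega_n,\qquad \vol(M)\max\|H\|^n\geq\Big(\frac{n+1}n\Big)^n\omega_n,$$
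and that both constants are optimal in every dimension. The first inequality also holds if the minimal Maslov number exceeds $n$. If this number equals $n$, we find the least total mean curvature and all submanifolds attaining it. The minimizer is $S^1\cdot S^{n-1}$ for $n\leq4$, whereas for $n\geq5$ the minimizers are not homogeneous. This carries the recent solution of the Lagrangian Willmore problem in $\C^2$ over to all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$, $n\geq2$, be a Lagrangian submanifold of $\C^n$ with mean curvature vector $H$. A basic question is how small $H$ can be. At a single point, lower bounds are provided by Chen's delta-invariants:
\begin{equation}\label{delta}
\delta(n_1,\ldots,n_k)\leq a(n,n_1,\ldots,n_k)\,\|H\|^2 .
\end{equation}
These inequalities were first obtained with the constants that are valid for arbitrary submanifolds. The best constants for Lagrangian submanifolds are smaller and were found by Chen, Dillen, Van der Veken and Vrancken \cite{CDVV}. However, \eqref{delta} says nothing at points where the delta-invariants are non-positive. Such points exist whenever $M^n$ is compact with $b_1(M^n)=0$, because $H$ must then vanish somewhere \cite{C3}.

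For compact submanifolds of any Euclidean space, the global counterpart of \eqref{delta} is Chen's inequality for the total mean curvature \cite{C1},
\begin{equation}\label{chen}
\int_M\|H\|^n\,dV\geq\omega_n ,
\end{equation}
where $\omega_n$ is the volume of the unit $n$-sphere. It implies $\vol(M)\max\|H\|^n\geq\omega_n$, a bound which Almgren \cite{A} extended to singular submanifolds. Equality in \eqref{chen} holds only for round hyperspheres of $(n+1)$-dimensional subspaces, and these are not Lagrangian. So the problem solved in \cite{CDVV} for \eqref{delta} arises again: what is the best Lagrangian constant?

Answers are known for $n=2$. Among Lagrangian spheres the minimum is $8\pi$, attained by the Whitney sphere (see \cite{LY,CU}). Minicozzi \cite{M} proved that there is a minimizer among Lagrangian tori. The conjecture that it is the Clifford torus was settled recently by Lee and Yeon \cite{LeY}, who obtained the bound $2\pi^2$ for all compact oriented Lagrangian surfaces. For $n\geq3$ there is a sharp bound for flat tori \cite{NWX}, but we know of no optimal Lagrangian version of \eqref{chen} without a curvature assumption.

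In this paper we solve the problem in all dimensions, provided that the minimal Maslov number $N$ satisfies $N=0$ or $N\geq n$. This topological condition holds for every compact $M^n$ with $b_1(M^n)=0$ and for every oriented surface. If $N=0$ or $N>n$, we prove
\begin{equation}\label{main}
\int_M\|H\|^n\,dV\geq\Big(\frac n{n-1}\Big)^{n-1}\omega_n ,
\end{equation}
and the right hand side is the infimum over Lagrangian spheres (Theorem \ref{theo1}). For $n\geq3$ it lies strictly below the value of the Whitney sphere. If $N=n$, the optimal constant is smaller and is attained, and we classify the minimizers (Theorem \ref{theo2}). Finally, for $N=0$ we find the optimal lower bound for $\max\|H\|$ in terms of the volume (Theorem \ref{theo3}). The optimal constants for $0<N<n$ remain unknown.

The proofs rest on a symmetrization. We cut $M^n$ along the level sets of its Lagrangian angle and compare each slice with a round sphere by means of Almgren's isoperimetric theorem. The use of the Lagrangian angle together with plane convex geometry was suggested by \cite{LeY}, and we claim no novelty for the total mean curvature of oriented surfaces. Filling a cycle in order to estimate a period of the holomorphic volume form is familiar from almost calibrated Lagrangians \cite{N}, and the coarea argument is the classical one of rearrangement theory \cite{T}.

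\section{Preliminaries}

Throughout, $M^n$ is compact, connected and without boundary, $n\geq2$, and $F:M^n\to\C^n$ is a smooth Lagrangian immersion with second fundamental form $h$ and $H=\frac1n\operatorname{trace}h$. We put
$$\kappa:=\frac{n-1}n,\qquad v_n:=\frac{\omega_{n-1}}n,$$
so that $v_n$ is the volume of the unit $n$-ball.

Let $\Omega=dz_1\wedge\ldots\wedge dz_n$. On an orthonormal $n$-frame one has $|\Omega|\leq1$, with equality exactly when the frame spans a Lagrangian subspace. Locally, therefore, $F^*\Omega=e^{i\theta}dV$, and the \emph{Lagrangian angle} $\theta$ satisfies $nH=J\nabla\theta$, see \cite{HL}. The form $d\theta$ is globally defined. Its periods form a group $N\pi\Z$, and the integer $N\geq0$ is the \emph{minimal Maslov number}. It is even if $M^n$ is orientable and zero if $b_1(M^n)=0$.

We will use the following result of Almgren \cite{A}, in which $\mathbf M$ denotes mass.

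\begin{TheoremA}
Let $T$ be an $(n-1)$-dimensional integral cycle with compact support in a Euclidean space, and let $Q$ be an integral current of least mass with $\partial Q=T$. Then
$$\mathbf M(T)\geq nv_n\big(\mathbf M(Q)/v_n\big)^{\kappa}.$$
If $T\neq0$, equality holds only if $Q$ is a flat round disc of multiplicity one.
\end{TheoremA}

All our examples are complex extensors of the unit sphere in the sense of \cite{C2}. A regular curve $\gamma$ in $\C\setminus\{0\}$ defines the Lagrangian immersion $F_\gamma(t,x)=\gamma(t)x$, where $x\in S^{n-1}\subset\R^n$. Its metric and Lagrangian angle are $|\gamma'|^2dt^2+|\gamma|^2g_{S^{n-1}}$ and $\theta=\arg(\gamma^n)'$, so that
\begin{equation}\label{rot}
\|H\|=\frac{|\theta'|}{n|\gamma'|}.
\end{equation}

\begin{lemma}\label{lem1}
For $0<\lambda\leq1$, let $\gamma_\lambda(\alpha)=e^{i\lambda\alpha}\sin^\lambda\alpha$, $0<\alpha<\pi$. Then $F_{\gamma_\lambda}$ satisfies
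$$\|H\|=\Big(1+\frac1{n\lambda}\Big)\sin^{1-\lambda}\alpha,\qquad \int\|H\|^n\,dV=\lambda\Big(1+\frac1{n\lambda}\Big)^n\omega_n .$$
There is a family of smooth Lagrangian immersions of $S^n$ for which the volume, $\int\|H\|^ndV$ and $\sup\|H\|$ converge to the corresponding quantities of $F_{\gamma_\lambda}$.
\end{lemma}

\begin{proof}
From $\gamma_\lambda'/\gamma_\lambda=\lambda e^{i\alpha}/\sin\alpha$ we get $\theta=(n\lambda+1)\alpha$ and $|\gamma_\lambda'|=\lambda\sin^{\lambda-1}\alpha$, which gives both formulas.

It remains to smooth the two ends, which are congruent. Near $\alpha=0$ the curve is $re^{i\varphi(r)}$ with $\varphi=\lambda\arcsin r^{1/\lambda}$. Here $\varphi/r$, $\varphi'$ and $r\varphi''$ are bounded, and $\theta=n\varphi+\arctan(r\varphi')$. Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Replace $\varphi$ by $\chi_\varepsilon\varphi$, where $\chi_\varepsilon(r)=\chi(\log r/\log\varepsilon)$. The new immersion is unchanged for $r\geq\varepsilon$ and is a flat disc for $r\leq\varepsilon^2$, so it extends smoothly over $r=0$. Since $r\chi_\varepsilon'$ and $r^2\chi_\varepsilon''$ tend to $0$ uniformly as $\varepsilon\to0$, its mean curvature has length $\chi_\varepsilon\|H\|+o(1)$, uniformly for $r\leq\varepsilon$. The volume of this region tends to $0$, and the claim follows.
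\end{proof}

The value $\lambda=\frac12$ gives the Whitney sphere. The value $\lambda=1$ gives the Lagrangian pseudo-sphere of \cite{C2}, which is isometric to the unit sphere with two antipodal points removed.

We also need two functions of one variable. The concave function $y^\kappa-y$ on $[0,\infty)$ takes its maximum
$$b_*:=\frac{(n-1)^{n-1}}{n^n}$$
at $y=\kappa^n$. For $0\leq b\leq b_*$, let $y_-\leq y_+$ be the solutions of $y^\kappa-y=b$, and put
$$S(b):=2\int_{y_-}^{y_+}\arcosh\frac{y^\kappa-b}{y}\,dy,\qquad P(b):=2\int_{y_-}^{y_+}\frac{dy}{\sqrt{(y^\kappa-b)^2-y^2}} .$$
We consider $P$ only on $(0,b_*)$, where it is continuous. By Fubini's theorem,
\begin{equation}\label{SP}
S(b)=\int_b^{b_*}P,\qquad S(0)=\int_\R\frac{dw}{\cosh^nw}=\int_0^\pi\sin^{n-1}\alpha\,d\alpha=\frac{\omega_n}{\omega_{n-1}} .
\end{equation}

\begin{lemma}\label{lem2}
The function $P$ has the following properties.
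\begin{itemize}
\item[(a)] $P(b)<(n+1)\pi$ for all $b$, and $P(b)\to2\pi\sqrt n$ as $b\to b_*$.
\item[(b)] If $n\leq4$, then $P(b)>n\pi$ for all $b$.
\item[(c)] For every $n$, $P(b)>n\pi$ if $b$ is sufficiently small.
\end{itemize}
\end{lemma}

\begin{proof}
With $y=x^n$, $y_\pm=x_\pm^n$ and $f(x)=1-bx^{1-n}$, we have $f(x_\pm)=x_\pm$ and
\begin{equation}\label{P1}
P(b)=2n\int_{x_-}^{x_+}\frac{dx}{\sqrt{f(x)^2-x^2}} .
\end{equation}
Substitute $\xi=f(x)$, and define $C\geq1$ and $C_0$ by $C^{n-1}=b_*/(\xi^{n-1}-\xi^n)$ and $C_0^{n-1}=b_*/b$. Then
$$\frac x\xi=\frac C{C_0},\qquad\frac{dx}x=\frac{d\xi}{(n-1)(1-\xi)} .$$
Every value $C>1$ is taken at two points $\xi_-<\kappa<\xi_+$. We regard $C$ as an increasing function of
$$s:=\log\frac{\xi_+}{\xi_-}=\frac1{n-1}\log\frac{1-\xi_-}{1-\xi_+}$$
and write $C'=dC/ds$. Adding the contributions of $\xi_-$ and $\xi_+$ to \eqref{P1} gives
\begin{equation}\label{P2}
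P(b)=2n\int_1^{C_0}\frac{\sqrt{C^2-1}}{C'}\,\frac{C\,dC}{\sqrt{(C^2-1)(C_0^2-C^2)}} .
\end{equation}
The second factor has integral $\pi/2$. Solving for $\xi_\pm$ in terms of $s$, we find
\begin{equation}\label{Cs}
C^{n-1}=\frac{b_*\sinh^n(ns/2)}{\sinh^{n-1}((n-1)s/2)\,\sinh(s/2)} .
\end{equation}
Hence $C=1+ns^2/8+O(s^4)$, and the limit in (a) follows from \eqref{P2}. Moreover, if $a>0$ and $C''>a^2C$ for all $s>0$, then $C'^2>a^2(C^2-1)$ and so $P<n\pi/a$. The same holds with these three inequalities reversed.

To prove the bound in (a), let $\ell=\log C$ and
$$\eta:=\frac{d\log\xi}{d\ell}=\frac{(n-1)(1-\xi)}{n\xi-n+1},\quad\text{so that}\quad\frac{d\eta}{d\ell}=-\eta(\eta+1)(n\eta+n-1).$$
Its values at $\xi_\pm$ satisfy $\eta_-<0<\eta_+$. Put $D=\eta_+-\eta_-=ds/d\ell$ and $E=\eta_++\eta_-$, so that $|E|<D$. Then
\begin{align*}
\frac{C''}C=\frac1{D^2}-\frac1{D^3}\frac{dD}{d\ell}
&=\frac n4+\frac{\frac{3n}4E^2+(2n-1)E+n}{D^2}\\
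&\geq\frac n4+\Big(\frac{3n}4-\frac{(2n-1)^2}{4n}\Big)\frac{E^2}{D^2}
\geq\min\Big\{\frac n4,\,1-\frac1{4n}\Big\}.
\end{align*}
This exceeds $n^2/(n+1)^2$, which proves (a).

For (b), put $c=\cosh s$. For $n=2,3,4$, formula \eqref{Cs} reads
$$C=\frac{c+1}2,\qquad C^2=\frac{2(2c+1)^3}{27(c+1)},\qquad C^3=\frac{27c^4(c+1)^2}{4(2c+1)^3}$$
respectively. With $g=d\log C/dc$ we have $C''/C=(c^2-1)(dg/dc+g^2)+cg$. Thus $1-C''/C$ equals, respectively,
$$\frac1{c+1},\qquad\frac{4c^2+7c+7}{4(c+1)(2c+1)^2},\qquad\frac{(c-1)(6c^3+17c^2+8c-4)}{9c^2(c+1)(2c+1)^2} .$$
All three are positive for $c>1$, and (b) follows.

For (c), note that $x_-\to0$ and $x_+\to1$ as $b\to0$. On $[x_-,x_+]$ we have $f\leq x_+$, and hence
$$\frac1{\sqrt{f^2-x^2}}\geq\frac{x_+}{f\sqrt{x_+^2-x^2}}\geq\frac1{\sqrt{x_+^2-x^2}}+\Big(\frac1f-\frac1{x_+}\Big).$$
The last term is non-negative, and we integrate it only over $[x_-,2x_-]$. By concavity, $f(x)\leq x_-+(n-1)(x-x_-)/x_-$. So \eqref{P1} gives
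$$\frac{P(b)}{2n}\geq\frac\pi2+\frac{x_-}{n-1}\log\frac1{x_-}-O(x_-),$$
which exceeds $\pi/2$ for small $b$.
\end{proof}

\section{The main results}

We begin by describing the extremal submanifolds. For $0\leq b\leq b_*$, let $Y_b$ be the positive solution, unique up to a translation of $t$, of
\begin{equation}\label{ode}
Y''+Y=\kappa Y^{-1/n}(Y^\kappa-b),\qquad\sqrt{Y^2+Y'^2}=Y^\kappa-b .
\end{equation}
It is constant if $b=b_*$. If $0<b<b_*$, it oscillates between $y_-$ and $y_+$ with least period $P(b)$. If $b=0$, it is $\sin^n(t/n)$ on $(0,n\pi)$. We denote by $L_b$ the complex extensor of the curve
$$\gamma(t)=e^{it/n}(Y_b'-iY_b)^{1/n}.$$
Since $(\gamma^n)'=e^{it}(Y_b''+Y_b)$, this curve is regular, its argument is strictly increasing, and the Lagrangian angle of $L_b$ is $t$.

For $b=0$ we recover the curve $\gamma_\kappa$ of Lemma \ref{lem1}. If $b=b_*$ or $P(b)=n\pi$, then $\gamma(t+n\pi)=-\gamma(t)$. In this case $L_b$ is a compact embedded Lagrangian submanifold with $N=n$, diffeomorphic to $(S^1\times S^{n-1})/\{\pm1\}$. Up to scale, $L_{b_*}$ is
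$$S^1\cdot S^{n-1}=\{e^{is}x\ |\ s\in\R,\ x\in S^{n-1}\},$$
which for $n=2$ is the Clifford torus.

\begin{theorem}\label{theo1}
Let $F:M^n\to\C^n$ be a Lagrangian immersion of a compact manifold, whose minimal Maslov number satisfies $N=0$ or $N>n$. Then
$$\int_M\|H\|^n\,dV\geq\Big(\frac n{n-1}\Big)^{n-1}\omega_n .$$
The right hand side is the infimum of the left hand side over all Lagrangian immersions of $S^n$. If $n\geq3$, the inequality is strict.
\end{theorem}

\begin{proof}
We proceed in five steps. The first four are valid for every $N$.
\smallskip

\noindent\emph{Step 1: A plane curve associated with $F$.} Let $\hat M$ be the smallest covering of $M^n$ on which $\theta$ is a real-valued function, oriented by the volume form $e^{-i\theta}F^*\Omega$. If $N=0$, then $\hat M=M^n$. If $N>0$, the deck group is generated by a map which adds $N\pi$ to $\theta$ and multiplies the orientation by $(-1)^N$. In both cases $\theta$ is proper, so its regular values form an open set of full measure. Define a measure $\mu$ on $\R$ by
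$$\mu(A)=\frac1{v_n}\vol\big(\theta^{-1}(A)\big).$$
For a regular value $t$, orient $\Sigma_t=\theta^{-1}(t)$ as the boundary of $\{\theta\leq t\}$ and put
$$Z(t):=\frac1{v_n}\int_{\Sigma_t}F^*(z_1\,dz_2\wedge\ldots\wedge dz_n).$$
By Stokes' theorem, $Z$ extends to a right-continuous function of locally bounded variation with $dZ=e^{it}d\mu$. Write
$$e^{-it}Z=X-iY,\qquad\rho=|Z|=\sqrt{X^2+Y^2}.$$
Then
\begin{equation}\label{XY}
dY=X\,dt,\qquad dX=d\mu-Y\,dt .
\end{equation}
If $N=0$, the functions $X$ and $Y$ vanish outside $\theta(M^n)$. If $N>0$, then $Z(t+N\pi)=(-1)^NZ(t)$, so $X$ and $Y$ have period $N\pi$. Hence $X$ is bounded and $Y$ is Lipschitz. By \eqref{XY}, the integral of $Y$ over $\R$, respectively over a period, equals $\vol(M)/v_n$. In particular, $Y$ is positive somewhere.
\smallskip

\noindent\emph{Step 2: Symmetrization.} Let $t\in\theta(\hat M)$ be a regular value and let $Q_t$ be a current of least mass bounded by the cycle $F_\#\Sigma_t$. Then $v_nZ(t)=Q_t(\Omega)$, so $v_n\rho\leq\mathbf M(Q_t)$. Theorem A yields
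\begin{equation}\label{iso}
\vol(\Sigma_t)\geq\mathbf M(F_\#\Sigma_t)\geq nv_n\rho^\kappa .
\end{equation}
By the coarea formula, on the set of regular values $\mu$ has the density
\begin{equation}\label{m}
m(t)=\frac1{v_n}\int_{\Sigma_t}\frac1{\|\nabla\theta\|} .
\end{equation}
Thus $m\,dt$ is the absolutely continuous part of $\mu$, and $m>0$ almost everywhere on $\theta(\hat M)$. H\"older's inequality gives
\begin{equation}\label{holder}
\vol(\Sigma_t)^n\leq(v_nm)^{n-1}\int_{\Sigma_t}\|\nabla\theta\|^{n-1}.
\end{equation}

We now distinguish two cases. If $Y>0$ on all of $\R$, then $N>0$ and we let $I$ be the circle $\R/N\pi\Z$. Otherwise we let $I$ be a component of $\{Y>0\}$. This is a bounded interval in $\theta(\hat M)$, of length at most $N\pi$ if $N>0$, and $Y$ vanishes at its ends. In both cases $\|\nabla\theta\|=n\|H\|$, the coarea formula, \eqref{iso} and \eqref{holder} imply
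\begin{equation}\label{sym}
\int_M\|H\|^n\,dV\geq\frac1{n^n}\int_I\int_{\Sigma_t}\|\nabla\theta\|^{n-1}\,dt\geq v_n\int_I\Big(\frac\rho m\Big)^{n-1}dt .
\end{equation}
By \eqref{rot}, equality holds here for complex extensors with $\theta=t\in I$, for which $Z=\gamma^n$.
\smallskip

\noindent\emph{Step 3: The one-dimensional estimate.} A homothety of $\C^n$ multiplies $Z$ and $\mu$ by the same positive constant and does not affect \eqref{sym}. We choose it so that $y^\kappa-y$ has the same value $b$ at $\inf_IY$ and at $\max_IY$; if $Y$ is constant, we arrange $Y=\kappa^n$. Then $0\leq b\leq b_*$, $\inf_IY=y_-$ and $\max_IY=y_+$. Note that $b=0$ if $I$ is an interval, in particular if $N=0$.

First, the definition of $b_*$, applied to $y=Y(m/\rho)^n$, gives
\begin{equation}\label{e1}
b_*\Big(\frac\rho m\Big)^{n-1}\geq Y^\kappa-\frac{mY}\rho ,
\end{equation}
with equality if and only if $m=\kappa\rho Y^{-1/n}$.

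Next, put $w=\arsinh(X/Y)$. For $Y>0$, the product $Yw$ is a smooth function of $(X,Y)$, with partial derivatives $Y/\rho>0$ and $w-X/\rho$. By \eqref{XY} and the chain rule for functions of bounded variation,
$$d(Yw)\geq\Big(\frac{mY}\rho-\rho+Xw\Big)dt\quad\text{on }I,$$
with equality if and only if $\mu$ is absolutely continuous on $I$. If $I$ is an interval, $Yw$ tends to $0$ at its ends, because $X$ is bounded. Since $mY/\rho$ and $Xw$ are non-negative and $\rho$ is bounded, we may integrate over $I$ in both cases, and we obtain
\begin{equation}\label{e2}
\int_I\frac{mY}\rho\,dt\leq\int_I(\rho-Xw)\,dt .
\end{equation}

Finally, $\rho-Xw$ is the minimum over $u\geq0$ of $Y\cosh u-|X|u$, and it is attained only at $u=|w|$. As $y_-\leq Y\leq y_+$, we may take $u=u(Y)=\arcosh((Y^\kappa-b)/Y)$. This gives
\begin{equation}\label{e3}
\rho-Xw\leq Y^\kappa-b-u(Y)|Y'|
\end{equation}
almost everywhere, with equality if and only if $\rho=Y^\kappa-b$. The function $Y$ runs through $(y_-,y_+)$ at least twice on $I$, so $\int_Iu(Y)|Y'|\,dt\geq S(b)$. Combining \eqref{sym}--\eqref{e3}, we arrive at
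\begin{equation}\label{key}
\int_M\|H\|^n\,dV\geq\frac{v_n}{b_*}\big(N\pi b+S(b)\big).
\end{equation}

\noindent\emph{Step 4: Equality in \eqref{key}.} Put $\hat I=\R$ if $I$ is a circle and $\hat I=I$ otherwise. We claim that equality in \eqref{key} forces the restriction of $F$ to $\theta^{-1}(\hat I)$ to be congruent to $L_b$.

Equality in \eqref{e1}--\eqref{e3} shows that $\mu=m\,dt$ on $\hat I$ and that $Y$ solves \eqref{ode}. So $Y=Y_b$, and $\rho$ and $m$ are smooth and positive. For almost all $t\in\hat I$ we have equality in \eqref{iso} and \eqref{holder}, and hence $\|\nabla\theta\|=n\rho^\kappa/m$ on $\Sigma_t$. These level sets cover almost all of $\theta^{-1}(\hat I)$, since $\mu$ is absolutely continuous. By continuity, $\theta$ is a proper submersion over $\hat I$.

For the same values of $t$, Theorem A shows that $Q_t$ is a flat round disc of radius $r=\rho^{1/n}$. It is Lagrangian, because $|Q_t(\Omega)|=\mathbf M(Q_t)$. The image $F(\Sigma_t)$ contains the boundary sphere of this disc, and $\Sigma_t$ has the same volume as that sphere. Hence $F$ maps $\Sigma_t$ diffeomorphically onto it. By continuity this holds for all $t\in\hat I$, and the submanifold can be parametrized as
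$$(t,x)\mapsto p(t)+r(t)U(t)x,\qquad x\in S^{n-1},$$
with $p(t)\in\C^n$ and $U(t)\in U(n)$ smooth. Multiplying $U$ on the right by a curve in $SO(n)$, we may assume that $U^{-1}U'=iA$ with $A$ real and symmetric. Put $q=U^{-1}p'$.

The Lagrangian condition says that $\operatorname{Im}q+rAx$ is parallel to $x$ for all $x\in S^{n-1}$. Comparing $x$ with $-x$, we see that $q$ is real and that $A=a\,\mathrm{Id}$ for some function $a(t)$. Since $\arg\det U=\arg Z$ modulo $\pi$, we have $na=(\arg Z)'=mY/\rho^2>0$. The Lagrangian angle is, modulo $\pi$,
$$\arg\det U+\arg\big(r'+\langle q,x\rangle+ira\big).$$
It does not depend on $x$, so $q=0$. Thus the immersion is congruent to $F_\gamma$ with $\gamma^n=Z$, as claimed.
\smallskip

\noindent\emph{Step 5: Conclusion.} If $N=0$, then $b=0$. If $N\geq n+1$, then \eqref{SP} and Lemma \ref{lem2}(a) show that $N\pi b+S(b)$ is strictly increasing in $b$. In both cases, the right hand side of \eqref{key} is at least
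$$\frac{v_n}{b_*}S(0)=\Big(\frac n{n-1}\Big)^{n-1}\omega_n .$$
Lemma \ref{lem1} with $\lambda=\kappa$ provides Lagrangian spheres whose total mean curvature tends to this number.

If it is attained, then $b=0$, and by Step 4 the immersion contains a piece congruent to $F_{\gamma_\kappa}$. Along its meridians, the derivative of $\|H\|$ with respect to arc length is a non-zero constant multiple of $\cos\alpha\,\sin^{1-2\kappa}\alpha$. For $n\geq3$ this is unbounded, which is impossible because $\|H\|$ is Lipschitz on $M^n$.
\end{proof}

\begin{remark}
The function $\lambda(1+\frac1{n\lambda})^n$ of Lemma \ref{lem1} has its only minimum at $\lambda=\kappa$. So the Whitney sphere minimizes the total mean curvature among Lagrangian spheres only if $n=2$. As $n\to\infty$, the factor gained over \eqref{chen} increases to $e$.
\end{remark}

\begin{theorem}\label{theo2}
Let $F:M^n\to\C^n$ be a Lagrangian immersion of a compact manifold with $N=0$ or $N\geq n$. Then
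$$\int_M\|H\|^n\,dV\geq W_n:=\Big(\frac n{n-1}\Big)^{n-1}\omega_{n-1}\min_{0\leq b\leq b_*}\big(n\pi b+S(b)\big).$$
For every $b$ at which the minimum is attained, $L_b$ is compact and embedded. Equality holds if and only if $F$ is, up to a similarity, an embedding onto such an $L_b$. Moreover:
\begin{itemize}
\item if $n\leq4$, then $W_n=\pi\omega_{n-1}$, that is, $W_2=2\pi^2$, $W_3=4\pi^2$ and $W_4=2\pi^3$, and the only minimizer is $S^1\cdot S^{n-1}$;
\item if $n\geq5$, then $W_n<\pi\omega_{n-1}$, and every minimizer has $0<b<b_*$ and non-constant $\|H\|$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $G(b)=n\pi b+S(b)$, so that $W_n=(v_n/b_*)\min G$ and $G'=n\pi-P$. Note that $(v_n/b_*)G(b_*)=\pi\omega_{n-1}$. If $n\leq4$, Lemma \ref{lem2}(b) shows that $G$ is strictly decreasing, so its minimum is attained only at $b_*$. If $n\geq5$, then $2\sqrt n<n$. By Lemma \ref{lem2}(a) and (c), $G$ is then strictly increasing near $b_*$ and strictly decreasing near $0$. Hence every minimum point is interior and satisfies $P(b)=n\pi$. In either case, a minimum point $b$ gives a compact embedded $L_b$ with $N=n$.

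For this $L_b$, equality holds in \eqref{sym} and, by \eqref{ode}, in \eqref{e1}--\eqref{e3}. Also, $Y_b$ runs through $(y_-,y_+)$ exactly twice on $\R/n\pi\Z$. So the total mean curvature of $L_b$ is $W_n$. Its mean curvature has length $\rho^\kappa/m=\kappa^{-1}(Y_b/\rho)^{1/n}$, which is constant only if $b=b_*$.

Now let $F$ be as in the statement. Since $\min G<G(0)$, Theorem \ref{theo1} gives the strict inequality if $N=0$ or $N>n$. If $N=n$, the inequality follows from \eqref{key}. In the case of equality, $b$ is a minimum point of $G$, and by Step 4 the map $F$ covers $L_b$ up to a similarity. The total mean curvatures agree, so the covering has one sheet.
\end{proof}

\begin{remark}
Estimate \eqref{key} is also valid for $0<N<n$. For $n\leq4$ it then gives the lower bound $\frac Nn\pi\omega_{n-1}$. We do not know whether the bound $W_n$ holds in this range of Maslov numbers.
\end{remark}

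Like \eqref{delta}, our last inequality bounds the mean curvature of every Lagrangian isometric immersion from below by an intrinsic quantity.

\begin{theorem}\label{theo3}
Let $F:M^n\to\C^n$ be a Lagrangian immersion of a compact manifold with $N=0$. Then
$$\vol(M)\,\max_M\|H\|^n\geq\Big(\frac{n+1}n\Big)^n\omega_n .$$
The right hand side is the infimum of the left hand side over all Lagrangian immersions of $S^n$.
\end{theorem}

\begin{proof}
The last statement follows from the inequality and Lemma \ref{lem1} with $\lambda=1$. For the inequality, we scale so that $\max\|H\|=\frac{n+1}n$ and show that $L:=\mu(\R)=\vol(M)/v_n$ is at least $\omega_n/v_n$. By \eqref{iso} and \eqref{m}, we have $\rho^\kappa dt\leq\frac{n+1}n\,d\mu$.

We parametrize the curve $Z$ by arc length, filling in its jumps by segments. That is, let $t(\sigma)$, $0\leq\sigma\leq L$, be the non-decreasing function which pushes Lebesgue measure forward to $\mu$. It is continuous, since the support of $\mu$ is an interval. From now on we write $Z(\sigma)=\int_0^\sigma e^{it(\tau)}d\tau$ and define $X$, $Y$ and $\rho$ as before. They are continuous and vanish at $0$ and at $L$. As measures on $[0,L]$,
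\begin{equation}\label{arc}
dX=d\sigma-Y\,dt,\quad dY=X\,dt,\quad\rho\,d\rho=X\,d\sigma,\quad\rho^\kappa dt\leq\frac{n+1}n\,d\sigma .
\end{equation}

Put $r=\rho^{1/n}$. By \eqref{arc}, $dX\geq(1-\frac{n+1}nr)\,d\sigma$, so $X>0$ for small $\sigma>0$. Let $\sigma_1$ be the first positive zero of $X$. On $[0,\sigma_1]$ the function $r$ increases strictly from $0$ to some value $R$, and \eqref{arc} gives $0\leq dY\leq d(r^{n+1})$. At $\sigma_1$ we have $Y=\rho=R^n$. Therefore $R\geq1$ and $Y\geq R^n-R^{n+1}+r^{n+1}$. In terms of $x=r/R$, this reads
$$\frac Y\rho\geq x-(R-1)(x^{-n}-x).$$
Using $(Y/\rho)^2\geq2xY/\rho-x^2$, we deduce that
$$\frac{X^2}{\rho^2}\leq(1-x^2)\big(1+2(R-1)\psi(x)\big),\qquad\psi(x):=\frac{x^{1-n}-x^2}{1-x^2}.$$

Let $d\nu=x^{n-1}(1-x^2)^{-1/2}dx$ on $(0,1)$, a measure of total mass $\omega_n/(2\omega_{n-1})$. Integration by parts gives
$$\int\psi\,d\nu=\int_0^1\frac{1-x^{n+1}}{(1-x^2)^{3/2}}\,dx=(n+1)\int_0^1\frac{x^{n+1}\,dx}{\sqrt{1-x^2}}=n\int d\nu .$$
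By the inequalities of Jensen and Bernoulli,
$$\sigma_1=\int_0^{R^n}\frac\rho X\,d\rho\geq nR^n\int\frac{d\nu}{\sqrt{1+2(R-1)\psi}}\geq\frac{R^n}{\sqrt{1+2n(R-1)}}\,\frac{\omega_n}{2v_n}\geq\frac{\omega_n}{2v_n}.$$

Thus $X$ is positive on an interval of length at least $\omega_n/(2v_n)$. Replacing $F$ by its complex conjugate replaces $X(\sigma)$ by $-X(L-\sigma)$, so $X$ is also negative on an interval of at least this length. Hence $L\geq\omega_n/v_n$.
\end{proof}

\end{document}
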